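\documentclass[12pt,twoside,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\br{{\bf r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Eigenvectors of noncompact homogeneous order-preserving maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a continuous, homogeneous, order-preserving map on a closed cone
of a normed vector space, with cone spectral radius $r>0$. We show that $r$
has a positive eigenvector whenever some power of $B$ is compact. On a
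complete cone, it is enough that the images of the unit ball under the maps
$r^{-n}B^n$ have arbitrarily small measure of noncompactness, and this
condition is sharp. In particular, the conjecture of Mallet-Paret and
Nussbaum holds: an eigenvector exists if the cone essential spectral radius
is smaller than $r$. The cone need not be normal, solid, or a lattice, and
the map need not be order bounded or uniformly continuous. The results are
applied to semiflows and to a two-sex population with overlapping generations.
\end{abstract}

\section{Introduction}

The spectral radius of a bounded linear operator $L$ is the growth factor of
its powers,
\[
\br(L)=\lim_{n\to\infty}\|L^n\|^{1/n}.
\]
According to the Krein-Rutman theorem \cite{KrRu}, it is an eigenvalue with a
positive eigenvector if $\br(L)>0$ and $L$ is compact and preserves a total
cone in a Banach space. Compactness of a power $L^m$ serves equally well: if
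$L^mw=r^mw$ with $w$ positive and $r>0$, then $\sum_{j=0}^{m-1}r^{-j}L^jw$ is
a positive eigenvector of $L$. This step depends on additivity. We show that
its conclusion, and considerably more, remains true for maps that are only
homogeneous and order preserving.

\subsection{Positivity}

Let $X$ be a real normed vector space. By a {\em cone} we mean a nonempty
closed convex set $X_+\subseteq X$ with $tX_+\subseteq X_+$ for all $t\ge0$
and $X_+\cap(-X_+)=\{0\}$. We write $x\le y$ for $y-x\in X_+$. The cone is
{\em solid} if its interior is not empty, and {\em normal} if there is a
constant $c$ such that $0\le x\le y$ implies $\|x\|\le c\|y\|$.

As in \cite{MPNu}, the domain of our maps may be smaller than the cone that
defines the order. Throughout, $C$ is a cone with $C\subseteq X_+$, the order
is always the one induced by $X_+$, and
\[
U=\{x\in C;\ \|x\|\le1\}.
\]
The most important case is $C=X_+$. Neither $X$ nor $C$ is assumed to be
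complete unless this is stated.

\subsection{Homogeneous maps and their spectral radii}

A map $B:C\to C$ is {\em homogeneous} if $B(tx)=tBx$ for all $t\ge0$ and
$x\in C$, and {\em order preserving} if $Bx\le By$ whenever $x,y\in C$ and
$x\le y$. A homogeneous map is {\em bounded} if
\[
\|B\|_+=\sup\{\|Bx\|;\ x\in U\}
\]
is finite, which is the case if $B$ is continuous. Its {\em cone spectral
radius}, which goes back to Bonsall \cite{Bon58}, is
\begin{equation}\label{eq:radius}
\br_+(B)=\lim_{n\to\infty}\|B^n\|_+^{1/n}=\inf_{n\in\N}\|B^n\|_+^{1/n}.
\end{equation}
It is an upper bound for the {\em orbital spectral radius}
$\br_o(B)=\sup_{x\in C}\limsup_n\|B^nx\|^{1/n}$, and
$\br_+(B^m)=\br_+(B)^m$ for $m\in\N$.

A map is {\em compact} if it takes bounded sets to relatively compact sets.
The Kuratowski measure of noncompactness $\alpha(W)$ of a bounded set $W$ is
the infimum of all $\delta>0$ such that $W$ is a finite union of sets of
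diameter at most $\delta$. Mallet-Paret and Nussbaum \cite[(3.5)]{MPNu}
introduce the {\em cone essential spectral radius}, which can be written as
\begin{equation}\label{eq:ess}
\rho_C(B)=\limsup_{n\to\infty}\alpha(B^n(U))^{1/n}.
\end{equation}
It vanishes if a power of $B$ is compact.

\subsection{The cone spectral radius as an eigenvalue}

Let $B$ be continuous, homogeneous, and order preserving, and let
$r=\br_+(B)>0$. If $B$ is compact, then $r$ has an eigenvector in $C$ by work
of Nussbaum \cite{Nus81}; see also the introduction of \cite{LeNu}. If $B^m$
is a set contraction with a constant smaller than $r^m$, Mallet-Paret and
Nussbaum \cite[Thm.3.1]{MPNu02} obtain an eigenvector of $B^m$. For complete
cones $C\subseteq X_+$, they conjecture that $B$ itself has an eigenvector
associated with $r$ as soon as $\rho_C(B)<r$ \cite[Conj.4.1]{MPNu}. They prove
this in special cases, among them compact perturbations of maps that are
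linear on $C$, and they relate the general case to old conjectures in
asymptotic fixed point theory \cite[Rem.4.7]{MPNu}.

Akian, Gaubert, and Nussbaum \cite[Thm.1.1]{AGN} find an eigenvector if the
cone is normal and solid, $B$ is uniformly continuous on bounded sets, and a
power of $B$ is a set contraction as above. They also have results for cones
that are sup-semilattices \cite[Thm.5.1]{AGN}. M\"uller and Peperko
\cite{MuPe} treat maps that preserve finite suprema.

Our point of departure is the work of Thieme \cite[Sec.7]{Thi13}. In
\cite[Thm.7.1]{Thi13}, he proves existence of an eigenvector if $X_+$ is
normal or $X$ complete, $B$ is uniformly order bounded ($Bx\le c\|x\|u$ for a
fixed $u$), and $B^2$ is compact by way of an auxiliary normed space. In
\cite[Thms.7.3, 7.4]{Thi13}, a power of $B$ may be a compact perturbation of a
linear operator; the cone is then normal and minihedral, and $B$ is uniformly
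order bounded, monotonically compact, and uniformly continuous in a one-sided
sense. Order boundedness and uniform continuity also enter the later results
in \cite{Thi17}; see \cite{Thi24} for a systematic account of the field.
Whether compactness of $B^2$, or of a higher power, is enough by itself is
recorded as an open problem in \cite[Sec.1.5]{Thi14}. Cauty \cite{Cau} has
since published a fixed point theorem for maps with a compact iterate. We do
not use it; notice that no iterate need be compact when $\rho_C(B)<r$.

We remove all these additional hypotheses and weaken the compactness
assumption as well. The notion we need is Rybakowski's admissibility from
Conley index theory \cite{Ryb}, required here of all bounded sets.

\begin{definition}\label{def:adm}
A map $A:C\to C$ is {\em admissible} if the following holds. Whenever $(x_i)$
is a sequence in $C$ and $(n_i)$ a sequence in $\N$ such that $n_i\to\infty$ and
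\[
\sup\{\|A^nx_i\|;\ i\in\N,\ 0\le n\le n_i\}<\infty,
\]
the sequence $(A^{n_i}x_i)$ has a convergent subsequence.
\end{definition}

\begin{theorem}\label{thm:main}
Let $B:C\to C$ be continuous, homogeneous, and order preserving, with
$r=\br_+(B)>0$. If $r^{-1}B$ is admissible, then there exists $v\in C$ with
\[
Bv=rv,\qquad \|v\|=1.
\]
The set of all such $v$ is compact, and $\br_o(B)=\br_+(B)$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $B:C\to C$ be continuous, homogeneous, and order preserving, with
$r=\br_+(B)>0$. Each of the following conditions implies that $Bv=rv$ for some
$v\in C$, $v\ne0$.
\begin{itemize}
\item[(a)] A power of $B$ is compact.
\item[(b)] $C$ is complete and $\inf_{n\in\N}r^{-n}\alpha(B^n(U))=0$.
\item[(c)] $C$ is complete and $\rho_C(B)<r$.
\item[(d)] $C$ is complete and $B^m=K+L$ for some $m\in\N$, a compact map
$K:C\to X$, and a bounded linear operator $L$ on $X$ with $\br(L)<r^m$.
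\end{itemize}
\end{corollary}

Part (a) solves the problem in \cite{Thi14} and contains
\cite[Thm.7.1]{Thi13}. Part (c) is the conjecture of Mallet-Paret and Nussbaum.
For complete cones, part (d) contains \cite[Thms.7.3, 7.4]{Thi13}. Condition (b)
is strictly weaker than (c), and no positive bound can replace the value $0$ in
it (Section \ref{sec:sharp}). The eigenfunctionals that are also studied in
\cite{Thi13} are not considered here.

Like many proofs in this area \cite{Kra,Sch55,Thi13}, ours starts from the
perturbed map $x\mapsto\lambda^{-1}Bx+u$ with $\lambda>r$. The known difficulty
is that the iterates of this map need not inherit any good behavior from those
of $B$. Our main observation is that, if $u$ lies in the range of a high power
$B^N$, adding $u$ at every step is dominated by adding another vector once
every $N$ steps (Proposition \ref{prop:forcing}). This controls the perturbed
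iteration in the order. Compactness is then only invoked along orbits of $B$
itself. No fixed point theorem or fixed point index is used.

\section{More on cones}

Since $X_+$ may fail to be normal, an order bound gives no bound in norm. It
does give a bound for the functional
\[
\psi(x)=\inf\{\|y\|;\ y\in X,\ y\ge x\},\qquad x\in X,
\]
which is taken from \cite[(4.2)]{KrLiSo} and \cite[Prop.2.3]{Thi13}.

\begin{lemma}\label{lem:psi}
The functional $\psi$ is homogeneous, order preserving, and continuous, and
$0<\psi(x)\le\|x\|$ for all $x\in X_+\setminus\{0\}$.
\end{lemma}

\begin{proof}
Homogeneity, monotonicity, and the upper bound follow from the definition.
Further, $\psi(x)$ is the distance of $x$ from the closed set $-X_+$. So $\psi$
is continuous and vanishes exactly on $-X_+$.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $(v_n)$ be an increasing sequence in $X$ such that each of its subsequences
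has a convergent subsequence. Then $(v_n)$ converges, and its limit $v$
satisfies $v\ge v_n$ for all $n$.
\end{lemma}

\begin{proof}
As $X_+$ is closed, every limit $v$ of a subsequence satisfies $v\ge v_n$ for
all $n$. If $v'$ is another such limit, it follows that $v\ge v'$ and, by
symmetry, that $v=v'$. So the whole sequence converges to $v$.
\end{proof}

\section{More on homogeneous order-preserving maps}

\subsection{Conditions for admissibility}

\begin{proposition}\label{prop:adm}
Let $B:C\to C$ be homogeneous and bounded and $r>0$. Under each of the
conditions (a)--(d) of Corollary \ref{cor:main}, $r^{-1}B$ is admissible.
\end{proposition}

\begin{proof}
Set $A=r^{-1}B$. Let $(x_i)$ and $(n_i)$ be as in Definition \ref{def:adm}, let
$R>0$ be a bound for the supremum there, and let $W=\{A^{n_i}x_i;\ i\in\N\}$.
For each $n\in\N$ and all $i$ with $n_i\ge n$,
\[
A^{n_i}x_i=A^n(A^{n_i-n}x_i)\in Rr^{-n}B^n(U).
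\]
Under (a), this shows that $W$ is relatively compact. Under (b), it shows that
$\alpha(W)\le Rr^{-n}\alpha(B^n(U))$ for all $n$. So $W$ is totally bounded,
and thus relatively compact in the complete set $C$.

By (\ref{eq:ess}), (c) implies (b). Under (d), induction gives
\[
B^{mn}x=L^nx+\sum_{j=0}^{n-1}L^jK(B^{m(n-1-j)}x),\qquad x\in C.
\]
The sum is a compact map of $x$. So $\alpha(B^{mn}(U))\le2\|L^n\|$, and (b)
holds again.
\end{proof}

\begin{remark}\label{rem:mnc}
In a Banach space, the argument for (b) works for every homogeneous generalized
measure of noncompactness $\nu$ in the sense of \cite[Sec.3]{AGN}, because such
a measure does not change when a finite set is added. Hence $r^{-1}B$ is also
admissible under the hypothesis used in \cite{AGN,MPNu02}, namely that
$\nu(B^m(W))\le\kappa\,\nu(W)$ for some $m\in\N$, some $\kappa<r^m$, and all
bounded $W\subseteq C$.
\end{remark}

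\subsection{From order bounds to norm bounds}

The next estimate, which is of Doeblin-Fortet type \cite{DoFo}, will take the
place of normality.

\begin{lemma}\label{lem:norm}
Let $B:C\to C$ be homogeneous, bounded, and admissible. Then there are $c\ge1$
and $\theta\in(0,1)$ such that
\begin{equation}\label{eq:norm}
\|B^jx\|\le c\max\Big\{\theta^j\|x\|,\ \max_{0\le i\le j}\psi(B^ix)\Big\},
\qquad x\in C,\ j\in\Z_+.
\end{equation}
\end{lemma}

\begin{proof}
We first claim that, for some $n\in\N$,
\begin{equation}\label{eq:onestep}
\|B^nx\|\le\max\Big\{n\,\psi(B^nx),\ \frac12\max_{0\le i<n}\|B^ix\|\Big\},
\qquad x\in C.
\end{equation}
Otherwise, by homogeneity, there is for each $n$ some $x_n\in C$ with
\[
\|B^nx_n\|=1,\qquad\psi(B^nx_n)<1/n,\qquad\|B^ix_n\|<2\quad(0\le i<n).
\]
By admissibility, a subsequence of $(B^nx_n)$ converges to some $y\in C$. Then
$\|y\|=1$ and $\psi(y)=0$, contrary to Lemma \ref{lem:psi}.

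Fix $n$ as in (\ref{eq:onestep}), and set $\theta=2^{-1/n}$ and
$c=\max\{n,\,2\max_{0\le i<n}\|B^i\|_+\}$. For $j<n$, (\ref{eq:norm}) holds
because $\theta^j\ge1/2$. Let $j\ge n$ and assume (\ref{eq:norm}) for all
smaller exponents. By (\ref{eq:onestep}), applied to $B^{j-n}x$,
\[
\|B^jx\|\le\max\Big\{c\,\psi(B^jx),\ \frac12\max_{j-n\le i<j}\|B^ix\|\Big\}.
\]
For these $i$ we have $\frac12\theta^i=\theta^{n+i}\le\theta^j$. So the
induction hypothesis yields (\ref{eq:norm}) for $j$.
\end{proof}

\subsection{A substitute for the right resolvent}

For $\lambda>\br_+(B)$, the series $\sum_n\lambda^{-n-1}B^n$ provides only a
left resolvent \cite[Sec.3.3]{Thi13}. We do not attempt to solve the equation
$x=\lambda^{-1}Bx+u$. It will be enough to dominate its successive
approximations, and this requires neither continuity nor compactness.

\begin{proposition}\label{prop:forcing}
Let $B:C\to C$ be homogeneous, bounded, and order preserving, and let
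$\lambda>\br_+(B)$. Then there are $N\in\N$ and $M>0$ with the following
property. If $x\in U$, $u=B^Nx$, and
\begin{equation}\label{eq:iteration}
x_0=u,\qquad x_{k+1}=\lambda^{-1}Bx_k+u,\qquad k\in\Z_+,
\end{equation}
then there are $w_k\in C$ with $\|w_k\|\le M$ such that
\[
x_k\le x_{k+1},\qquad Bx_k\le\lambda x_{k+1},\qquad x_k\le w_k,\qquad k\in\Z_+.
\]
\end{proposition}

\begin{proof}
The first inequality follows by induction from $x_0\le x_1$, and the second
from $u\ge0$.

Choose $\mu\in(\br_+(B),\lambda)$, and set $A=\mu^{-1}B$ and
$\tau=\mu/\lambda\in(0,1)$. Since $\br_+(A)<1$, there is $N\in\N$ with
$\|A^N\|_+\le1/2$. For $x\in U$ and $u=B^Nx=\mu^NA^Nx$, define
\[
p=\frac{\mu^N}{1-\tau}\sum_{j=1}^NA^jx\in C.
\]
If $0\le i<N$, then $(1-\tau)p\ge\mu^NA^{N-i}x$. Applying $A^i$ gives
\begin{equation}\label{eq:cover}
(1-\tau)A^ip\ge u,\qquad0\le i<N.
\end{equation}
Now we follow an orbit of $A$ and add $p$ after every $N$ steps:
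\[
q_0=p,\qquad q_{l+1}=A^Nq_l+p,\qquad
w_{lN+i}=A^iq_l\qquad(l\in\Z_+,\ 0\le i<N).
\]
By the choice of $N$ and induction, $\|q_l\|\le2\|p\|$. With
$a=\max_{0\le i\le N}\|A^i\|_+$, we obtain
\[
\|w_k\|\le M:=\frac{2a^2N\mu^N}{1-\tau},\qquad k\in\Z_+.
\]
By construction, $w_{k+1}\ge Aw_k$ for all $k$. Since $q_l\ge p$,
(\ref{eq:cover}) implies $(1-\tau)w_k\ge u$ for all $k$. Therefore $w_0\ge u$
and
\[
w_{k+1}=\tau w_{k+1}+(1-\tau)w_{k+1}\ge\tau Aw_k+u=\lambda^{-1}Bw_k+u.
\]
Comparison with (\ref{eq:iteration}) gives $x_k\le w_k$ by induction.
\end{proof}

\section{Eigenvectors for admissible maps}

We apply high powers of $B$ to the sequence (\ref{eq:iteration}) and look for a
large block of the array $(B^jx_k)$ on which the norms are controlled by the
norm at one corner. The block is found by a doubling argument, a familiar
device in blow-up analysis \cite{PQS}; a related selection along a single orbit
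is made in \cite[Sec.3]{MuPe}.

\begin{proposition}\label{prop:block}
Let $B:C\to C$ be homogeneous, bounded, order preserving, and admissible, with
$\br_+(B)=1$. For each $L\in\N$, there are $y_0,\dots,y_L\in C$ such that
\begin{itemize}
\item[(i)] $y_l\le y_{l+1}$ and $By_l\le(1+1/L)\,y_{l+1}$ for $0\le l<L$,
\item[(ii)] $\|B^ny_l\|\le2$ for $0\le n\le L$ and $0\le l\le L$,
\item[(iii)] $\|B^Ly_0\|=1$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $N$ and $M$ from Proposition \ref{prop:forcing} with $\lambda=1+1/L$, and
take $c$ and $\theta$ from Lemma \ref{lem:norm}. Set $b=1+\|B\|_+$ and choose an
integer $P\ge L$ with $\theta^Pb^L\le1$. Since $\br_+(B)=1$, the numbers
$m_n=\max_{0\le i\le n}\|B^i\|_+$ satisfy $m_n^{1/n}\to1$. So we can fix
$s\in\N$ such that, with $J=s(L+P)$,
\begin{equation}\label{eq:choice}
c\max\{\|B^N\|_+,\ Mm_J\}<2^{s-1}.
\end{equation}

By (\ref{eq:radius}), $\|B^{J+N}\|_+\ge1$. Choose $x\in U$ with
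$\|B^{J+N}x\|\ge1/2$, let $(x_k)$ and $(w_k)$ be the sequences that Proposition
\ref{prop:forcing} associates with $x$, and set
\[
g(j,k)=\|B^jx_k\|,\qquad j,k\in\Z_+.
\]
Then $g(J,0)\ge1/2$. From (\ref{eq:iteration}) and induction,
$\|x_k\|\le\|B^N\|_+\,b^k$. From $x_k\le w_k$ and Lemma \ref{lem:psi},
\[
\psi(B^ix_k)\le\psi(B^iw_k)\le M\|B^i\|_+,\qquad i,k\in\Z_+.
\]
For $sP\le j\le J$ and $0\le k\le sL$, we have $\theta^jb^k\le1$. So Lemma
\ref{lem:norm} and (\ref{eq:choice}) give
\begin{equation}\label{eq:ceiling}
g(j,k)<2^{s-1},\qquad sP\le j\le J,\quad0\le k\le sL.
\end{equation}

Start at $(j_0,k_0)=(J,0)$. If $(j_t,k_t)$ has been defined and $t<s$, search
for a pair of integers $(j_{t+1},k_{t+1})$ with
\[
j_t-L\le j_{t+1}\le j_t,\qquad k_t\le k_{t+1}\le k_t+L,\qquad
g(j_{t+1},k_{t+1})>2g(j_t,k_t).
\]
All pairs obtained in this way lie in the rectangle in (\ref{eq:ceiling}) and
satisfy $g(j_t,k_t)\ge2^{t-1}$. Hence $t=s$ cannot be reached, and the search
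fails at some pair $(j,k)$. For this pair, $j\ge sP\ge L$, $g(j,k)>0$, and
\[
g(j-L+n,k+l)\le2g(j,k),\qquad0\le n\le L,\quad0\le l\le L.
\]
Set $y_l=B^{j-L}x_{k+l}/g(j,k)$. Then (ii) and (iii) hold. Property (i) follows
by applying $B^{j-L}$ to the inequalities $x_{k+l}\le x_{k+l+1}$ and
$Bx_{k+l}\le\lambda x_{k+l+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After replacing $B$ by $r^{-1}B$, we have $r=1$ and $B$ admissible. For each
$L\in\N$, let $y^L_0,\dots,y^L_L$ be given by Proposition \ref{prop:block}, and
define
\[
z^L_{n,k}=B^{L-n}y^L_k,\qquad0\le n\le L,\quad0\le k\le L.
\]
Then $\|z^L_{n,k}\|\le2$ and $\|z^L_{0,0}\|=1$. Whenever the terms are defined,
\[
Bz^L_{n+1,k}=z^L_{n,k},\qquad z^L_{n,k}\le z^L_{n,k+1},\qquad
Bz^L_{n,k}\le(1+1/L)\,z^L_{n,k+1}.
\]
For fixed $n$ and $k$, the vector $z^L_{n,k}$ is the end point of an orbit
segment of length $L-n$ that stays in $2U$. By admissibility, every subsequence
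of $(z^L_{n,k})_L$ has a convergent subsequence. A diagonal argument provides a
sequence $L_i\to\infty$ such that $z_{n,k}=\lim_iz^{L_i}_{n,k}\in C$ exists for
all $n,k\in\Z_+$. Since $B$ is continuous and $X_+$ is closed,
$\|z_{n,k}\|\le2$, $\|z_{0,0}\|=1$, and
\begin{equation}\label{eq:array}
Bz_{n+1,k}=z_{n,k},\qquad z_{n,k}\le z_{n,k+1},\qquad Bz_{n,k}\le z_{n,k+1},
\qquad n,k\in\Z_+.
\end{equation}

Set $v_n=z_{n,2n}$. By (\ref{eq:array}),
$z_{n,2n+1}=Bz_{n+1,2n+1}\le z_{n+1,2n+2}=v_{n+1}$, and so
\begin{equation}\label{eq:three}
\begin{split}
v_n&\le z_{n,2n+1}\le v_{n+1},\\
Bv_n&\le z_{n,2n+1}\le v_{n+1},\\
v_n&=Bz_{n+1,2n}\le Bv_{n+1}.
\end{split}
\end{equation}
Moreover, $v_n=B^nz_{2n,2n}$, and $B^iz_{2n,2n}=z_{2n-i,2n}\in2U$ for
$0\le i\le n$. By admissibility, every subsequence of the increasing sequence
$(v_n)$ has a convergent subsequence. By Lemma \ref{lem:mono}, $v_n\to v$ for
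some $v\in C$ with $v\ge v_0$. Since $v_0=z_{0,0}\in X_+\setminus\{0\}$, we have
$v\ne0$. Passing to the limit in (\ref{eq:three}) gives $Bv\le v\le Bv$. Thus
$Bv=v$, and we can normalize $v$.

The set of fixed points of norm one is closed. Any sequence $(e_i)$ in it
satisfies $B^ne_i=e_i$ for all $n$ and so has a convergent subsequence by
admissibility. Hence this set is compact. Finally, the orbit of $v$ shows that
$\br_o(B)\ge1=\br_+(B)$.
\end{proof}

Corollary \ref{cor:main} follows from Theorem \ref{thm:main} and Proposition
\ref{prop:adm}.

\subsection{Collatz-Wielandt formulas}

The formulas of \cite[Thm.1.1]{AGN} now hold without normality of the cone and
without uniform continuity of the map (cf.\ Remark \ref{rem:mnc}). Once the
eigenvector is available, the proof is a standard perturbation argument; compare
\cite{AGN,LLNW}.

\begin{corollary}\label{cor:CW}
Under the assumptions of Theorem \ref{thm:main},
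\[
r=\max\{\lambda\ge0;\ Bx\ge\lambda x\text{ for some }x\in C\setminus\{0\}\}.
\]
If in addition $C=X_+$ is solid, then
\[
r=\inf\{\lambda>0;\ Bw\le\lambda w\text{ for some interior point }w\text{ of }X_+\}.
\]
\end{corollary}

\begin{proof}
Let $v$ be the eigenvector from Theorem \ref{thm:main}. If $Bx\ge\lambda x$ with
$x\in C\setminus\{0\}$, then $\lambda^n\psi(x)\le\|B^n\|_+\|x\|$ for all $n$,
and so $\lambda\le r$. The value $r$ is attained at $x=v$.

Let $C=X_+$ be solid. If $Bw\le\lambda w$ with $w$ interior, then $v\le cw$ for
some $c>0$. So $r^n\psi(v)\le c\lambda^n\|w\|$ for all $n$, and $r\le\lambda$.

Conversely, let $\lambda>\mu>r$, $A=\mu^{-1}B$, and let $u$ be an interior
point. Since $A^nu\to0$, the point $u-A^Nu$ is interior for some $N\in\N$. By
continuity, there is $\epsilon\in(0,1)$ such that $Tx=Ax+\epsilon u$ satisfies
$T^Nu\le u$. The sequence $x_k=T^k0$ is increasing, and
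\[
\epsilon u\le x_k\le T^{kN}0\le T^{kN}u\le u,\qquad k\in\N.
\]
We claim that $x_{k+1}\le(1+\delta_k)x_k$ with
$\delta_k=\epsilon^{-1}(1-\epsilon)^{k-1}$. This is clear for $k=1$, and if it
holds for $k$, then
\[
x_{k+2}\le(1+\delta_k)Ax_k+\epsilon u
=(1+\delta_k)x_{k+1}-\delta_k\epsilon u\le(1+\delta_{k+1})x_{k+1}.
\]
For large $k$, the interior point $x_k$ therefore satisfies
$Bx_k\le\mu x_{k+1}\le\lambda x_k$.
\end{proof}

\subsection{Semiflows}

The next result applies, in particular, to semiflows that become compact only
after a positive time, as is typical of delay equations.

\begin{corollary}\label{cor:flow}
Let $\Phi_t:C\to C$, $t\ge0$, be continuous, homogeneous, order-preserving maps
such that $\Phi_0$ is the identity, $\Phi_{t+s}=\Phi_t\circ\Phi_s$, and
$t\mapsto\Phi_tx$ is continuous for each $x\in C$. Let $r=\br_+(\Phi_1)>0$, and
let $r^{-1}\Phi_1$ be admissible. Then there is $v\in C$, $v\ne0$, with
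$\Phi_tv=r^tv$ for all $t\ge0$.
\end{corollary}

\begin{proof}
A map $A$ is admissible if some power $A^p$ is: in Definition \ref{def:adm},
write $n_i=pq_i+s_i$ with $0\le s_i<p$ and start from the points $A^{s_i}x_i$.
So Theorem \ref{thm:main} applies to $\Phi_t$ for $t=2^{-m}$, $m\in\N$, and
$\br_+(\Phi_t)=r^t$ for these $t$. The sets
\[
E_m=\{v\in C;\ \|v\|=1,\ \Phi_tv=r^tv\text{ for }t=2^{-m}\}
\]
are nonempty and compact, and $E_{m+1}\subseteq E_m$. A point $v$ in their
intersection satisfies $\Phi_tv=r^tv$ for all dyadic $t\ge0$ and, by continuity,
for all $t\ge0$.
\end{proof}

\section{Sharpness of the compactness condition}\label{sec:sharp}

In both examples, $X=\R\times c_0$ with the maximum norm, and $C=X_+$ consists
of the elements with nonnegative coordinates. Both maps are Lipschitz
continuous, homogeneous, and order preserving. They leave the first coordinate
unchanged and do not increase the norm, so that $\br_+(B)=1$.

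\begin{example}\label{ex:nogap}
{\em No gap between $\rho_C(B)$ and $\br_+(B)$ is needed.} With the convention
$0/0=0$, let
\[
B(t,x)=\Big(t,\Big(\frac{tx_i}{t+x_i}\Big)_{i\in\N}\Big).
\quad\text{Then}\quad
B^n(t,x)=\Big(t,\Big(\frac{tx_i}{t+nx_i}\Big)_{i\in\N}\Big).
\]
The $c_0$-coordinates of the points of $B^n(U)$ lie in $[0,1/n]$, and $B^n(U)$
contains $(1,e_i/(n+1))$ for every unit coordinate vector $e_i$. Hence
\[
\frac1{n+1}\le\alpha(B^n(U))\le\frac1n.
\]
So condition (b) of Corollary \ref{cor:main} holds, although
$\rho_C(B)=\br_+(B)$.
\end{example}

\begin{example}\label{ex:sharp}
{\em Smallness of $\alpha(B^n(U))$ is not enough.} We adapt the classical fixed
point free shift on the unit ball of $c_0$. For $\epsilon\in(0,1]$, let
\[
B(t,x)=\big(t,\ (\epsilon t,\ \min\{x_1,\epsilon t\},\ \min\{x_2,\epsilon t\},\dots)\big).
\]
For all $n\in\N$, the $c_0$-coordinates of the points of $B^n(U)$ lie in
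$[0,\epsilon]$, and so $\alpha(B^n(U))\le\epsilon$. Suppose that
$B(t,x)=\lambda(t,x)$ with $\lambda>0$ and $(t,x)\ne0$. Since $B(0,x)=0$, we
have $t>0$ and thus $\lambda=1$. Then $x_i=\epsilon t$ for all $i$, which is
impossible in $c_0$. So $B$ has no positive eigenvalue.
\end{example}

Corollary \ref{cor:main} (b) and Example \ref{ex:sharp} determine exactly which
bounds on the measures of noncompactness of the iterates force an eigenvector.

\begin{theorem}\label{thm:sharp}
For a sequence $(a_n)_{n\in\N}$ of positive numbers, the following are
equivalent.
\begin{itemize}
\item[(i)] Every continuous, homogeneous, order-preserving map $B$ on a complete
cone with $r=\br_+(B)>0$ and $\alpha(B^n(U))\le a_nr^n$ for all $n\in\N$ has an
eigenvector in the cone associated with $r$.
\item[(ii)] $\inf_{n\in\N}a_n=0$.
\end{itemize}
\end{theorem}

\section{Application to a two-sex population with overlapping generations}

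In the spatial model of \cite[Sec.8]{Thi13}, no individual takes part in two
mating seasons. We let adults survive, and we also weaken the assumption on
dispersal. Let $\Omega\subseteq\R^d$ be a Borel set and $X=L^1(\Omega)^2$, with
the norm $\|f\|=\|f_1\|_1+\|f_2\|_1$ and the cone $C=X_+$ of nonnegative pairs.
The components $f_1$ and $f_2$ are the densities of females and males.

\subsection*{The survival and migration operators}

Survival and relocation over one year are described by
$Sf=(S_1f_1,S_2f_2)$, where $S_1,S_2$ are positive bounded linear operators on
$L^1(\Omega)$. Travel to the mating sites is described by
\[
(K_jh)(\xi)=\int_\Omega k_j(\xi,\eta)h(\eta)\,d\eta,\qquad j=1,2,
\]
with Borel kernels $k_j\ge0$ such that $\int_\Omega k_j(\xi,\eta)\,d\xi\le1$ for
all $\eta\in\Omega$.

\subsection*{The mating and birth operator}

Let $\phi_j(\xi,a,b)\ge0$ be the offspring of sex $j$ produced at $\xi$ by $a$
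females and $b$ males. We take $\phi_j$ to be Borel measurable in $\xi$, and
continuous, homogeneous, and order preserving in $(a,b)\in\R_+^2$. We also
require that $\beta(\xi)=\phi_1(\xi,1,1)+\phi_2(\xi,1,1)$ be bounded. Then
\begin{equation}\label{eq:birth}
\phi_j(\xi,a,b)\le\beta(\xi)(a+b).
\end{equation}
By (\ref{eq:birth}) and dominated convergence, the superposition operators
induced by $\phi_1$ and $\phi_2$ are continuous from $X_+$ to $L^1(\Omega)$. The
population of the following year is
\[
Bf=Sf+Gf,\qquad(Gf)_j=\phi_j(\cdot,K_1f_1,K_2f_2).
\]
The map $B$ is continuous, homogeneous, and order preserving.

\begin{assumption}\label{ass:kernel}
For each $\epsilon>0$, there is a nonnegative $u\in L^1(\Omega)$ with
\[
\int_\Omega\big(\beta(\xi)k_j(\xi,\eta)-u(\xi)\big)^+d\xi\le\epsilon
\qquad\text{for a.a. }\eta\in\Omega\text{ and }j=1,2.
\]
\end{assumption}

The domination condition in \cite[Ass.8.1]{Thi13} corresponds to $\epsilon=0$.
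Call $W\subseteq X_+$ {\em almost order bounded} if, for each $\epsilon>0$,
there is $w\in X_+$ such that every point of $W$ is within distance $\epsilon$
of $\{f;\ 0\le f\le w\}$. Finite sets have this property, and it is preserved by
finite unions, finite sums, and positive bounded linear operators.

\begin{lemma}\label{lem:G}
Under Assumption \ref{ass:kernel}, $G$ maps bounded sets to almost order bounded
sets, and almost order bounded sets to relatively compact sets.
\end{lemma}

\begin{proof}
Let $\epsilon$ and $u$ be as in Assumption \ref{ass:kernel}, and let $f\in U$.
By (\ref{eq:birth}), each component of $Gf$ is at most $u+h$, where
\[
h(\xi)=\sum_{j=1}^2\int_\Omega\big(\beta(\xi)k_j(\xi,\eta)-u(\xi)\big)^+f_j(\eta)\,d\eta,
\qquad\|h\|_1\le\epsilon.
\]
Together with homogeneity, this proves the first statement.

For the second, we argue as in \cite[L.8.4]{Thi13}. Let $w\in L^1(\Omega)$ be
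nonnegative and $0\le h_n\le1$. Along a subsequence, $h_n\to h$ in the weak$^*$
topology of $L^\infty(\Omega)$. For a.a.\ $\xi$, the function $k_j(\xi,\cdot)w$
is integrable, and so $K_j(h_nw)(\xi)\to K_j(hw)(\xi)$. The convergence is
dominated by $K_jw$ and therefore holds in $L^1(\Omega)$. Thus $K_j$ maps order
intervals to relatively compact sets. Since $K_j$ is bounded and linear, the set
$\{(K_1f_1,K_2f_2);\ f\in W\}$ is totally bounded if $W$ is almost order bounded.
The continuity of the superposition operators finishes the proof.
\end{proof}

\begin{theorem}\label{thm:app}
Let Assumption \ref{ass:kernel} hold, and let $\br_+(B)>\br(S)$. Then there is
$f\in X_+$, $f\ne0$, with $Bf=\br_+(B)f$.
\end{theorem}

\begin{proof}
After dividing $S$ and $G$ by $\br_+(B)$, we have $\br_+(B)=1$ and
$\|S^m\|\to0$. By Theorem \ref{thm:main}, it suffices to show that $B$ is
admissible. Let $(x_i)$ and $(n_i)$ be as in Definition \ref{def:adm}, with bound
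$R$, and set $g_{i,l}=B^{n_i-l}x_i$ for $0\le l\le n_i$. If $n_i\ge l+m$, then
\begin{equation}\label{eq:duhamel}
g_{i,l}=S^mg_{i,l+m}+\sum_{p=1}^mS^{p-1}Gg_{i,l+p},
\qquad\|S^mg_{i,l+m}\|\le R\|S^m\|.
\end{equation}
For fixed $l$ and $m$, this applies to all but finitely many $i$. As $m$ is
arbitrary, the first part of Lemma \ref{lem:G} shows that
$W_l=\{g_{i,l};\ i\in\N,\ n_i\ge l\}$ is almost order bounded for each $l$. By
the second part, each $G(W_l)$ is relatively compact. Using (\ref{eq:duhamel})
once more, with $l=0$ and $m$ arbitrary, we find that $W_0$ is totally bounded.
Hence $(B^{n_i}x_i)$ has a convergent subsequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGN} {\sc Akian, M., S. Gaubert, R.D. Nussbaum},
A Collatz-Wielandt characterization of the spectral radius of order-preserving
homogeneous maps on cones, arXiv:1112.5968

\bibitem{Bon58} {\sc Bonsall, F.F.},
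Linear operators in complete positive cones,
{\em Proc. London Math. Soc.} {\bf 8} (1958), 53-75

\bibitem{Cau} {\sc Cauty, R.},
Un th\'eor\`eme de Lefschetz-Hopf pour les fonctions \`a it\'er\'ees compactes,
{\em J. Reine Angew. Math.} {\bf 729} (2017), 1-27

\bibitem{DoFo} {\sc Doeblin, W., R. Fortet},
Sur des cha\^ines \`a liaisons compl\`etes,
{\em Bull. Soc. Math. France} {\bf 65} (1937), 132-148

\bibitem{Kra} {\sc Krasnosel'skij, M.A.},
{\em Positive Solutions of Operator Equations}, Noordhoff, Groningen 1964

\bibitem{KrLiSo} {\sc Krasnosel'skij, M.A., Je.A. Lifshits, A.V. Sobolev},
{\em Positive Linear Systems: The Method of Positive Operators},
Heldermann, Berlin 1989

\bibitem{KrRu} {\sc Krein, M.G., M.A. Rutman},
Linear operators leaving invariant a cone in a Banach space (Russian),
{\em Uspehi Mat. Nauk (N.S.)} {\bf 3} (1948), 3-95

\bibitem{LLNW} {\sc Lemmens, B., B. Lins, R.D. Nussbaum, M. Wortel},
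Denjoy-Wolff theorems for Hilbert's and Thompson's metric spaces,
arXiv:1410.1056

\bibitem{LeNu} {\sc Lemmens, B., R.D. Nussbaum},
Continuity of the cone spectral radius, arXiv:1107.4532

\bibitem{MPNu02} {\sc Mallet-Paret, J., R.D. Nussbaum},
Eigenvalues for a class of homogeneous cone maps arising from max-plus operators,
{\em Discrete Contin. Dyn. Syst.} {\bf 8} (2002), 519-562

\bibitem{MPNu} {\sc Mallet-Paret, J., R.D. Nussbaum},
Generalizing the Krein-Rutman theorem, measures of noncompactness and the fixed
point index, {\em J. Fixed Point Theory Appl.} {\bf 7} (2010), 103-143

\bibitem{MuPe} {\sc M\"uller, V., A. Peperko},
On the Bonsall cone spectral radius and the approximate point spectrum,
arXiv:1612.01755

\bibitem{Nus81} {\sc Nussbaum, R.D.},
Eigenvectors of nonlinear positive operators and the linear Krein-Rutman theorem,
{\em Fixed Point Theory} (E. Fadell, G. Fournier, eds.), Lecture Notes in
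Mathematics 886, Springer, Berlin 1981

\bibitem{PQS} {\sc Pol\'a\v{c}ik, P., P. Quittner, P. Souplet},
Singularity and decay estimates in superlinear problems via Liouville-type
theorems, I, {\em Duke Math. J.} {\bf 139} (2007), 555-579

\bibitem{Ryb} {\sc Rybakowski, K.P.},
{\em The Homotopy Index and Partial Differential Equations}, Springer, Berlin 1987

\bibitem{Sch55} {\sc Schaefer, H.H.},
Positive Transformationen in lokalkonvexen halbgeordneten Vektorr\"aumen,
{\em Math. Ann.} {\bf 129} (1955), 323-329

\bibitem{Thi13} {\sc Thieme, H.R.},
Eigenvectors and eigenfunctionals of homogeneous order-preserving maps,
arXiv:1302.3905

\bibitem{Thi14} {\sc Thieme, H.R.},
Comparison of spectral radii and Collatz-Wielandt numbers for homogeneous maps,
and other applications of the monotone companion norm on ordered normed vector
spaces, arXiv:1406.6657

\bibitem{Thi17} {\sc Thieme, H.R.},
Eigenvectors of homogeneous order-bounded order-preserving maps,
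{\em Discrete Contin. Dyn. Syst. Ser. B} {\bf 22} (2017), 1073-1097

\bibitem{Thi24} {\sc Thieme, H.R.},
{\em Discrete-Time Dynamics of Structured Populations and Homogeneous
Order-Preserving Operators}, Mathematical Surveys and Monographs 281,
Amer. Math. Soc., Providence 2024

\end{thebibliography}

\end{document}
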